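\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{qst}[thm]{Question}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{dimthm}{Theorem \ref{t:dimension}}
\newtheorem*{lonethm}{Theorem \ref{t:lone}}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\newcommand{\A}{\mathcal{A}_{\varphi}}
\newcommand{\IW}{\mathcal{IW}(\varphi)}
\newcommand{\LW}{\mathcal{LW}}
\newcommand{\GW}{\mathcal{GW}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\title{The Dimension of the Axis Bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mosher and Pfaff used the rotationless index and the cut vertices of the ideal Whitehead graph to decide when an ageometric fully irreducible outer automorphism has a lone axis. From the same data we bound the dimension of the axis bundle above and below, for every fully irreducible outer automorphism, and we show that each value between the bounds occurs. As a consequence, we classify lone axes without the ageometric hypothesis.
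\end{abstract}

\maketitle

\section{Introduction}

Let $F_r$ be the free group of rank $r\geq 2$. The group $Out(F_r)$ acts on the Outer Space $CV_r$ of Culler and Vogtmann \cite{cv86} much as a mapping class group acts on Teichm\"uller space. The role of the pseudo-Anosovs is played by the \emph{fully irreducible} elements, those with no periodic conjugacy class of proper free factors. They are of three kinds: the \emph{geometric} ones come from surface homeomorphisms, and the others are \emph{parageometric} or \emph{ageometric} according to whether the rotationless index $i(\varphi)$ equals or exceeds $1-r$.

A pseudo-Anosov has one axis, but a fully irreducible $\varphi$ may have many. Handel and Mosher \cite{hm11} collect them, for nongeometric $\varphi$, into the \emph{axis bundle} $\A\subset CV_r$. One of their definitions, as the set of weak train tracks, makes sense verbatim for geometric $\varphi$, and we adopt it in all cases. Handel--Mosher and Bridson--Vogtmann \cite[Question 3]{bv06} ask for a description of $\A$. Mosher and Pfaff \cite[Theorem 4.7]{mp16} proved that an \emph{ageometric} $\varphi$ has a \emph{lone axis}, meaning that $\A$ is a single fold line, exactly when $i(\varphi)=\frac32-r$ and no component of the ideal Whitehead graph $\IW$ has a cut vertex. This suggests:

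\begin{qst}
For an arbitrary fully irreducible $\varphi$, what do the index and the cut vertices of $\IW$ say about the dimension of $\A$?
\end{qst}

Two later papers come closest to this question. Pfaff and Tsang \cite{pt25} decompose $\A$, for nongeometric $\varphi$, into branched cubes spanned by folds, and give an example in which the local dimension is not constant. Plummer \cite{pl25} shows that the splittings of a free-by-cyclic group whose monodromies have axis bundles of bounded dimension are projectively discrete.

Our answer uses two nonnegative integers. For nongeometric $\varphi$ we set
\[
s(\varphi)=2r-2+2i(\varphi),\qquad c(\varphi)=\#\{\text{blocks of }\IW\}-\#\{\text{components of }\IW\}.
\]
For geometric $\varphi$ we set $s(\varphi)=0$ and let $c(\varphi)$ be the number of prongs of the invariant foliations at the puncture. One always has $s+c\leq 2r-2$, and for nongeometric $\varphi$ equality means that $\IW$ is a forest. The Mosher--Pfaff conditions read $(s,c)=(1,0)$.

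\begin{dimthm}
Let $\varphi\in Out(F_r)$ be fully irreducible, with $s=s(\varphi)$ and $c=c(\varphi)$.
\begin{enumerate}
\item If $s+c=2r-2$, then $\dim\A$ is $2r-3$ when the attracting lamination is orientable and $2r-2$ when it is not.
\item If $s+c<2r-2$, then
\[
c+\min\{s,2\}\ \leq\ \dim\A\ \leq\ c+s .
\]
\end{enumerate}
Conversely, fix integers $s\geq2$, $c\geq0$, and $r\geq 3s+2c$. Then every integer in $[c+2,c+s]$ equals $\dim \A$ for some ageometric fully irreducible $\varphi\in Out(F_r)$ with $s(\varphi)=s$ and $c(\varphi)=c$. These $\varphi$ can be chosen to have isomorphic ideal Whitehead graphs.
\end{dimthm}

So there is an exact formula for all geometric and parageometric $\varphi$, and for ageometric $\varphi$ with $i(\varphi)\leq 2-r$. One would hope that $\dim\A=c+s$ throughout (2). The converse shows that this fails for every pair $(s,c)$ with $s\geq3$, and that no other formula in the rank and the ideal Whitehead graph can replace it. Dimension one, however, can always be recognized.

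\begin{lonethm}
A fully irreducible $\varphi\in Out(F_r)$ has a lone axis if and only if one of the following holds:
\begin{enumerate}
\item $\varphi$ is ageometric, $i(\varphi)=\frac32-r$, and no component of $\IW$ has a cut vertex;
\item $\varphi$ is geometric and its puncture has one prong;
\item $r=2$.
\end{enumerate}
In all other cases $\dim\A\geq2$.
\end{lonethm}

That parageometrics have no lone axis is stated in \cite[Section 2]{pl25}, where it is attributed to \cite{hm11}. We claim no priority for that statement. Not knowing a written proof, we deduce it from the dimension formula and Proposition \ref{p:three}.

The method is to count illegal turns. Their relation to the index is from \cite{mp16}, and they span the cubes of \cite{pt25}. Splitting at cut vertices, and the special behavior of orientable laminations, are from \cite{hm11}. Our examples keep the dimension low by means of a long queue of nonperiodic trivalent vertices. The effect of such vertices on illegal turns was seen in \cite[Lemma 4.1]{mp16} and in the ``tripod fold'' example of \cite{pt25}.

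\subsection{Remarks and further questions}

Two points are not settled here.
\begin{itemize}
\item Which values between the bounds occur in ranks $r<3s+2c$?
\item For geometric $\varphi$, does the set of weak train tracks agree with the sets given by the other two definitions of the axis bundle in \cite{hm11}?
\end{itemize}

\section{Preliminary definitions and notation}

Throughout, $\varphi\in Out(F_r)$ is fully irreducible, with stretch factor $\lambda$, attracting tree $T_+$, and attracting lamination $\Lambda$. We follow \cite{bh92,mp16} for train track maps, Nielsen paths, principal points, and rotationless powers. An oriented edge $e$ also denotes its initial direction, and $\bar e$ is its reverse. Dimension means covering dimension.

\subsection{Weak train tracks}

Let $T$ be a minimal free simplicial $F_r$-tree. Its \emph{vertices} are its points of valence at least three, and $\vol(T)$ is the volume of $T/F_r$. The \emph{local Whitehead graph} $\LW(v)$ of a point $v$ has a vertex for each direction at $v$ and an edge for each turn at $v$ taken by a leaf of $\Lambda$.

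We use these facts from \cite{bfh97,gjll}. The lamination $\Lambda$ is minimal, each half-leaf crosses every edge of $T/F_r$, and each $\LW(v)$ is connected. The tree $T_+$ is not simplicial, is a countable union of arcs, and has countably many branch points. The action on it is free when $\varphi$ is nongeometric. Each automorphism representing $\varphi$ acts on $T_+$ by a homothety of ratio $\lambda$. Finally, an equivariant Lipschitz map $f\colon T\to T_+$ has \emph{bounded cancellation}: for some $C$, each $f([x,y])$ lies within $C$ of $[f(x),f(y)]$.

\begin{df}[Weak train tracks and the axis bundle]
A \emph{weak train track} is a tree $T$ as above together with an equivariant map $f\colon T\to T_+$ that is isometric on each leaf of $\Lambda$. We usually omit $f$ from the notation. The \emph{axis bundle} $\A$ is the set of points of $CV_r$ represented by weak train tracks.
\end{df}

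Any two equivariant maps $T\to T_+$ are a bounded distance apart. So the line in $T_+$ realizing a leaf does not depend on $f$ or $T$, and no nontrivial rescaling of a weak train track is a weak train track.

\begin{df}[Gates and cusps]
A nondegenerate turn of a weak train track is \emph{illegal} if $f$ identifies its two directions. The classes of directions identified by $f$ at a point $v$ are its \emph{gates}. The \emph{gate graph} $\GW(v)$ is the simple graph obtained from $\LW(v)$ by identifying each gate to a vertex. A \emph{cusp} is a trivalent vertex with two gates. The two directions in its illegal turn are \emph{small} and the third is \emph{large}.
\end{df}

We write $T\leq T'$ if there is an equivariant map $T\to T'$ that commutes with the maps to $T_+$ and carries each leaf isometrically onto the same leaf. This map is unique, is a finite composition of folds of illegal turns \cite{s83}, and does not increase volume. The image of a point has at least as many gates as the point. Changing the marking by $\varphi$ and dividing the metric by $\lambda$ gives a weak train track $T\varphi$. An affine train track representative on $\Gamma$ makes $T=\tilde\Gamma$ a weak train track, with the usual gates, and lifts to the map $T\leq T\varphi$.

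\subsection{Ideal Whitehead graphs}

Let $\varphi$ be nongeometric. The ideal Whitehead graph $\IW$ is a finite graph whose components have $N_1,N_2,\ldots\geq3$ vertices, and $i(\varphi)=\sum(1-N_k/2)\geq 1-r$. We need the following results.

\begin{itemize}
\item[(W1)] \cite[Section 3]{hm11} Take a rotationless train track representative of a power of $\varphi$. Then $\IW$ is obtained from the disjoint union of the graphs $\GW(v)$, for $v$ principal, by identifying the two end directions of each indivisible Nielsen path. The pieces embed and are glued in a tree-like pattern.
\item[(W2)] \cite[Section 3]{hm11} The components of $\IW$ correspond to the orbits of branch points $b\in T_+$, and the vertices of a component to the directions $d$ at $b$. Each $d$ determines a point $\xi_d\in\partial F_r$. For each edge $\{d,d'\}$, the line $(\xi_d,\xi_{d'})$ is a leaf that takes the turn $\{d,d'\}$ in $T_+$.
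\item[(W3)] \cite[Section 3]{hm07} If $\varphi$ is parageometric, then a power has a rotationless representative with exactly one periodic Nielsen path, up to reversal. This path has distinct endpoints and consists of two legal legs, each of length equal to the volume of the graph.
\item[(W4)] \cite[Lemma 4.1]{mp16} If $\varphi$ is ageometric, then a power has a rotationless representative with no periodic Nielsen path. If $s(\varphi)\geq 2$, it can be chosen to have more than one illegal turn.
\item[(W5)] \cite[Section 4 and Proposition 5.4]{hm11} There is a train track $T^*$ for a power of $\varphi$, namely one with the finest local decomposition, such that $T^*\leq T$ for every weak train track $T$ of sufficiently small volume. Translating by $\varphi$, any two weak train tracks have a common lower bound.
\end{itemize}

A \emph{block} of a graph $X$ without isolated vertices is a maximal connected subgraph with no cut vertex of its own; it may be a single edge. Let $c(X)$ be the number of blocks minus the number of components. In a connected graph with $N$ vertices the blocks $B$ satisfy $\sum(|B|-1)=N-1$, where $|B|$ counts vertices. Hence
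\begin{equation}\label{e:blocks}
\sum_{\text{blocks }B\text{ of }\IW}(|B|-2)=2r-2-s-c.
\end{equation}
We call a vertex of valence one, and the edge containing it, \emph{pendant}.

\subsection{Geometric outer automorphisms}

By \cite[Theorem 4.1]{bh92}, a geometric $\varphi$ is induced by a pseudo-Anosov map of a closed surface $\Sigma$ with one puncture $o$. When $r=2$, every $\varphi$ is geometric and we take a linear map of the torus. Call the expanded foliation \emph{horizontal} and the other \emph{vertical}. Both are minimal and have no saddle connections \cite{flp}. Let $\tilde\Sigma$ be the universal cover of $\Sigma-o$, completed by the points over $o$. Then $T_+$ is the vertical leaf space of $\tilde\Sigma$. The leaves of $\Lambda$ are the regular horizontal leaves and their one-sided limits, each of which is a union of two adjacent separatrices.

There are $c$ prongs at $o$. If the other singularities have $k_1,k_2,\ldots\geq3$ prongs, the Euler--Poincar\'e formula gives the counterpart of \eqref{e:blocks}:
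\begin{equation}\label{e:prongs}
\sum_i (k_i-2)=2r-2-c.
\end{equation}

\begin{df}[Slit trees]\label{d:slit}
This is the standard construction of a track carrying a foliation. Given a nonzero $t\in[0,\infty)^c$, cut $\Sigma$ open along initial segments, of lengths $t_1,\dots,t_c$, of the horizontal separatrices at $o$. In the resulting surface $\Sigma_t$ all vertical leaves are compact trees. Collapsing them is a homotopy equivalence onto a metric graph, whose universal cover $T_t$ is a weak train track. At the tip of each slit, the two sides of the slit give an illegal turn of $T_t$, which we call a \emph{tip turn}.
\end{df}

\section{The Illegality of a Weak Train Track}

In this section we express $\dim\A$ as the maximum of a combinatorial quantity, and we estimate that quantity.

\begin{df}[Illegality]
The \emph{illegality} of a weak train track $T$ is
\begin{equation}\label{e:I}
I(T)=\sum_v\big(\mathrm{valence}(v)-\mathrm{gates}(v)\big)=2r-2-\sum_v\big(\mathrm{gates}(v)-2\big),
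\end{equation}
where $v$ runs over the vertices of $T/F_r$. All terms in both sums are nonnegative. Let $I_{\max}$ be the largest illegality of a weak train track for $\varphi$.
\end{df}

Notice that $I(T)=1$ exactly when $T/F_r$ has a single illegal turn. Also $I(T)\geq1$, since otherwise $f$ would be an isometry onto $T_+$.

\begin{lem}\label{l:cycle}
Let $T$ be a weak train track, let $d_1,\dots,d_k$ be distinct directions at $b\in T_+$, with $k\geq2$, and let $y_1,\dots,y_k=y_0$ be points of $f^{-1}(b)$. Suppose that each $y_{i-1}$ is joined to $y_i$ by a path whose interior is mapped into $d_i$, viewed as a component of $T_+-b$. Then all the $y_i$ are equal.
\end{lem}

\begin{proof}
The open segments $(y_{i-1},y_i)$ lie in the interiors of these paths, so they are pairwise disjoint. In a tree, each side of a closed geodesic polygon is covered by the other sides. So every side is degenerate.
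\end{proof}

The \emph{basepoint} of a leaf through $b$ is its point in $f^{-1}(b)$. Two leaves with a common end in the direction $d$ share a ray in $T$, so their basepoints are joined by a path as in the lemma. Therefore the leaves forming a cycle of $\IW$ have a common basepoint. So do the leaves through a singularity of $\tilde\Sigma$ not lying over $o$.

\begin{lem}\label{l:upper}
$I_{\max}\leq s+c$.
\end{lem}

\begin{proof}
Suppose that $\varphi$ is nongeometric. Any two edges of a block lie on a cycle, so the leaves of a block have a common basepoint. If $B_1,\dots,B_m$ are the blocks based at $v$, with $m\geq 1$, their union has at least $1+\sum(|B_i|-1)$ vertices. These give distinct gates at $v$, and so $\mathrm{gates}(v)-2\geq\sum(|B_i|-2)$. Distinct points of $f^{-1}(b)$ are in distinct orbits, since the action on $T_+$ is free. Now apply \eqref{e:I} and \eqref{e:blocks}.

If $\varphi$ is geometric, a singularity with $k_i$ prongs gives a vertex with at least $k_i$ gates. Different singularities give different orbits of points of $T_+$, and we apply \eqref{e:prongs}.
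\end{proof}

A vertex $v$ is \emph{rigid} if it has no illegal turn and $\LW(v)$ has no cut vertex. A weak train track is \emph{resolved} if each vertex is rigid or a cusp. Its illegality is then the number of cusps of the quotient graph.

\begin{lem}\label{l:resolve}
For each weak train track $T$ there is a resolved weak train track $T'$ with
\[
I(T')=I(T)+\sum_v c(\GW(v)).
\]
\end{lem}

\begin{proof}
If a vertex other than a cusp has an illegal turn, fold that turn slightly. This creates a cusp and lowers the valence of the vertex by one, changing neither its gate graph nor $I$. So we may assume that all illegal turns are at cusps.

Let $v$ be neither rigid nor a cusp. Write $\LW(v)=X_1\cup X_2$, where the $X_i$ are connected, each contain an edge, and meet in one vertex $d$. Replace a short segment leaving $v$ in the direction $d$ by two copies joined at their far end, and attach the directions of $X_i-d$ to the near end of the $i$th copy. Every leaf lifts, so we have a new weak train track. It has one more cusp, and $v$ has been replaced by two points with no illegal turn and with Whitehead graphs $X_1$ and $X_2$. As $c(X_1)+c(X_2)=c(\LW(v))-1$, induction finishes the proof.
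\end{proof}

\begin{lem}\label{l:lower}
$I_{\max}\geq c+\min\{s,2\}$. If $s+c=2r-2$, then $I_{\max}=2r-2$.
\end{lem}

\begin{proof}
If $\varphi$ is geometric, choose $c$ slits with tips on distinct vertical leaves. Then $I(T_t)\geq c$, which gives both statements.

Otherwise we apply Lemma \ref{l:resolve} to a train track $T$, using (W1). In the ageometric case, (W4) gives $I(T)\geq\min\{s,2\}$ and $\sum c(\GW(v))\geq c$. In the parageometric case, (W3) gives $I(T)\geq1$ and $\sum c(\GW(v))\geq c-1$.

If $s+c=2r-2$, then $\IW$ is a forest by \eqref{e:blocks}. A power of the train track map embeds each gate graph with at least three vertices in that of a principal point. So every $\GW(v)$ is a tree and $c(\GW(v))=\mathrm{gates}(v)-2$. Hence $I(T')=2r-2$.
\end{proof}

We call $\Lambda$ \emph{orientable} if its leaves have a continuous $F_r$-invariant choice of orientations. We call a weak train track \emph{oriented} if its edges can be invariantly oriented so that every leaf is a directed line. The existence of one oriented weak train track clearly makes $\Lambda$ orientable.

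\begin{lem}\label{l:orient}
If $\Lambda$ is orientable, then every weak train track $T$ is oriented.
\end{lem}

\begin{proof}
By compactness there is an $L$ such that leaves sharing a segment of length $L$ in $T$ orient it alike. Let $C$ be a bounded cancellation constant. Suppose that two leaves share an arc of $T_+$, and that $b$ is a point of the arc at distance more than $C$ from its ends. Their basepoints over $b$ can be joined by following one leaf to either end of the arc, crossing to the other leaf by a geodesic, and returning. By Lemma \ref{l:cycle} with $k=2$, the basepoints coincide. So leaves sharing an arc of $T_+$ longer than $L+2C$ orient it alike.

By minimality $\varphi^2$ preserves the orientation of $\Lambda$, and its powers stretch any arc of $T_+$ beyond this length. So any two leaves sharing an edge of $T$ orient it alike.
\end{proof}

\begin{prop}\label{p:dim}
Let $\varepsilon=1$ if $s+c=2r-2$ and $\Lambda$ is orientable, and let $\varepsilon=0$ otherwise. Then $\dim\A=I_{\max}-\varepsilon$.
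\end{prop}

\begin{proof}
Take a resolved $T$ with $I_{\max}$ orbits of cusps. A neighborhood of a cusp $z$ is mapped by $f$ onto an arc. Move $f(z)$ along this arc, equivariantly, by a small signed distance $x_z$ towards the small side. Give each edge the distance between the new images of its endpoints as its length. Legal turns stay legal, so we obtain a weak train track. An edge gains $x_z$ for each of its ends that is large at $z$, and loses $x_z$ for each that is small at $z$.

Suppose that a nonzero vector $(x_z)$ changes no length. Then the two ends of each edge move equally far in the same direction. By connectedness, there is no rigid vertex and the vector is unique up to scale. The motion orients the edges so that leaves are directed. Moreover $I(T)=2r-2$, and so $\varepsilon=1$ by Lemma \ref{l:upper}. The edge lengths thus fill an affine disc of dimension at least $I_{\max}-\varepsilon$. No two points of the disc differ by scaling, so it embeds in $\A$.

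For the upper bound, note that a weak train track is determined by its marked graph and the images of one vertex from each orbit. A vertex with at least three gates maps to one of countably many branch points. At most $I_{\max}$ orbits of vertices have two gates, and each chosen one maps into one of countably many arcs. Edge lengths are Lipschitz functions of the positions in these arcs. So $\A$ meets each open simplex in a countable union of locally Lipschitz images of subsets of $\mathbb{R}^{I_{\max}}$.

If $\varepsilon=1$, then $I_{\max}=2r-2$, and all $2r-2$ parameters are needed only when every vertex is a cusp. By Lemma \ref{l:orient}, we can then move all cusps forward by the same small amount without changing the tree. So we may require one vertex to map into a fixed countable set that meets every arc of $T_+$. This saves a parameter.

In either case $\A$ meets each open simplex in a set of Hausdorff dimension at most $I_{\max}-\varepsilon$. Hausdorff dimension bounds covering dimension, and the countable sum theorem \cite{hw41} completes the proof.
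\end{proof}

\section{The Proof}

Three tasks remain: to recognize the geometric lone axes, to show that $c\geq2$ for parageometrics, and to construct the examples.

\subsection{The geometric case}

\begin{lem}\label{l:geometric}
If $\varphi$ is geometric, and $c=1$ or $r=2$, then $\A$ is a single periodic fold line.
\end{lem}

\begin{proof}
Let $T$ be a weak train track. A lift of the $j$th separatrix at $o$ lies on two leaves. In $T$ these leaves merge at some distance $t_j\geq0$ from their basepoints. If every $t_j$ were zero, all leaves through a lift of $o$ would have the same basepoint, and a peripheral element would fix it. So $t\neq0$.

Define $h\colon\tilde\Sigma_t\to T$ by sending a point $y$ of a leaf to the point of that leaf in $T$ with the same image in $T_+$. This does not depend on the leaf through $y$. At the lifts of $o$ and on their separatrices, that follows from the choice of $t$. At the other singularities and on their separatrices, it follows from Lemma \ref{l:cycle}.

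As $y'$ approaches $y$ along a vertical segment, the leaves through $y'$ converge to a leaf through $y$. Their realizations in $T$ eventually contain $h(y)$, and then $h(y')=h(y)$. So $h$ is constant on vertical leaves and $T_t\leq T$. By the choice of $t$, the map $T_t\to T$ folds no tip turn.

We claim that $T_t$ has no other illegal turn. If $c=1$, this holds because $I(T_t)\leq1$. Let $r=2$, so that $c=2$ and $I(T_t)\leq2$. If both $t_j$ are positive, the two tip turns point in opposite horizontal directions and lie in different gates, so they account for all of $I(T_t)$. If one $t_j$ is zero, then $o$ gives a vertex with three gates and $I(T_t)\leq1$. This proves the claim, and so $T=T_t$.

For $c=1$, the trees $T_t$ with $t\in(0,\infty)$ form a fold line, and $T_t\varphi=T_{t/\lambda}$. For $r=2$, the two slits form one segment, and horizontal translations of the torus show that the marked graph depends only on $t_1+t_2$. Again we have one periodic fold line.
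\end{proof}

\subsection{The parageometric case}

\begin{prop}\label{p:three}
If $\varphi$ is parageometric, then $\IW$ has at least three pendant vertices. In particular $c(\varphi)\geq2$.
\end{prop}

The second statement follows from the first. Indeed, a component with a pendant vertex contributes at least $1$ to $c$, and a component with three contributes at least $2$. For the first statement we run the collapsing process of the Rips machine \cite{bf95} on the wedge model of \cite{hm07}, where the existence of a free edge was observed.

Pass to a power and let $g\colon\Gamma_0\to\Gamma_0$ be as in (W3), with $T_0=\tilde\Gamma_0$. Let $\alpha,\beta$ be the legs of a lift of the Nielsen path, parametrized by arc length from the endpoints towards the illegal turn. They have the same image in $T_+$.

Suppose that $T_0\leq T\leq T_0\varphi^k$. The principal points are fixed by $g$, so their images in $T/F_r$ are distinct; we call these principal too. By (W1) they contribute at least $2r-3$ to the last sum in \eqref{e:I}. Hence $I(T)=1$ and all other points have two gates. The only illegal turn is the one at which the images of $\alpha$ and $\beta$ come together. Consequently:
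\begin{itemize}
\item[($*$)] Each fold in a factorization of $T_0\to T_0\varphi^k$ identifies $\alpha(u)$ with $\beta(u)$, for $u$ in some interval.
\end{itemize}

Now fold $\Gamma_0$ slightly to get a graph $\Gamma$ whose illegal turn is at a nonprincipal cusp $z$, not lying over a branch point of $T_+$. All other nonprincipal points have valence two. The legs become legal paths $\alpha,\beta\colon[0,t]\to\Gamma$ ending at $z$, and $t=\vol(\Gamma)$.

Let $\G$ be the following locally finite graph. Its vertices are the directions at all points of $\Gamma$. Each one-sided germ of $[0,t]$ is an edge, joining its images under $\alpha$ and $\beta$. A direction lying over a branch point has a \emph{type}, a vertex of $\IW$, and adjacent directions have the same type.

An edge $\tau$ of $\IW$ is the type of a turn at exactly one principal point $y_0$. A \emph{chain} for $\tau$ is an infinite sequence of distinct nonprincipal points $y_1,y_2,\dots$, with parameters $u_i\in(0,t)$, such that $\{\alpha(u_i),\beta(u_i)\}=\{y_{i-1},y_i\}$ and the legs take turns of type $\tau$ at $u_i$. A chain gives two \emph{rays} in $\G$, one for each endpoint of $\tau$.

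\begin{lem}\label{l:chains}
Every component of $\G$ is infinite, and every edge of $\IW$ has a chain.
\end{lem}

\begin{proof}
By ($*$), directions of $\Gamma$ with the same image in $\Gamma_0\varphi^k$ lie in the same component of $\G$. The number of times that $g^k$ covers each edge tends to infinity, which gives the first statement.

Likewise, the paths $g^k(e)$ take the fixed turn representing $\tau$ an unbounded number of times. So infinitely many valence two points of type $\tau$ have a direction joined in $\G$ to a direction at $y_0$. Follow such a path until it first reaches a principal point. Its edges so far are germs at parameters in $(0,t)$, where both legs take a turn of type $\tau$. In particular the principal point reached is $y_0$. K\"onig's lemma now provides a chain.
\end{proof}

Fix a chain for each $\tau$. If a vertex of $\IW$ is not pendant, then any two rays of that type combine to an embedded bi-infinite line in $\G$. When they start at different principal points, they are joined by the germ at $0$. Thus every ray of nonpendant type, and also the germ at $0$, lies on a line.

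\begin{proof}[Proof of Proposition \ref{p:three}]
For a finite union $J\subset[0,t]$ of nondegenerate closed intervals, let $\G(J)$ be the subgraph whose edges are the germs in $J$. Write $n(d)$ for the valence of $d$ in $\G(J)$, and put $Y=\alpha(J)\cup\beta(J)$. An edge is \emph{free} if it has an endpoint of valence one. Starting with $J=[0,t]$, we will shrink $J$ infinitely often while preserving these properties:
\begin{itemize}
\item[(J1)] $\G(J)$ comes from $\G$ by finitely many rounds of deleting free edges, and $J$ and $Y$ have the same length.
\item[(J2)] Every point of $\partial J\cap(0,t)$ is a parameter of one of the fixed chains.
\item[(J3)] If $t\notin J$, then one small direction at $z$ has $n=0$. We then ignore it and treat $z$ as a point of valence two.
\end{itemize}

\emph{Step 1: Local structure.} By (J1) and Lemma \ref{l:chains}, every vertex of positive valence is in an infinite component of $\G(J)$, and no edge on a line is deleted. A ray of pendant type loses only an initial segment. We call the first vertex of the remaining subray its \emph{front}; the earlier vertices have $n=0$.

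Call a point \emph{marked} if it is principal, or if it is $z$ and $t\in J$. By (J2), at an unmarked point of $Y$ one of two things happens.
\begin{itemize}
\item[(a)] No boundary point of $J$ maps there, so the germs at the two directions are paired off.
\item[(b)] The point is on the chain of a pendant edge. Its direction $d'$ of nonpendant type has $n(d')\geq2$. Its other direction $d$ either has $n(d)=0$, or is the front and satisfies $n(d')=n(d)+1$.
\end{itemize}
A \emph{gap} is a component of the set of unmarked points at which both directions have $n=1$. By (a), a gap is an open arc, covered just once, by the restriction of $\alpha$ or $\beta$ to an open interval $K\subset J$.

Each end direction of a gap is a front, unless it is at the marked point $z$. At an unmarked point this follows from (b). At a principal point, a direction with $n=1$ is on no line, so it is the first vertex of a ray of pendant type.

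\emph{Step 2: There is a gap.} By (J1), the average of $n$ over $Y$ is $2$. If there were no gap, every direction in $Y$ would have $n=2$. For $J=[0,t]$ this is impossible, because the sum of $n$ over the directions at $\alpha(0)\neq\beta(0)$ is odd. For $J\neq[0,t]$ some ray has been shortened, and (b) gives a contradiction at its front.

\emph{Step 3: Collapsing a gap.} Suppose first that $t\in J$ and a small direction at $z$ has $n=1$. Choose the gap ending in that direction. Its other end is not the other small direction, since the germ at $t$ would then be a finite component of $\G(J)$. Nor is it the large direction, since a leaf entering such a loop could never leave it. So the other end is a front. Delete $K\cup\{t\}$ from $J$. This \emph{exceptional} collapse occurs at most once.

While $t\in J$, the large direction has valence $n_1+n_2-2$, where $n_1,n_2$ are the valences of the small ones. So in all other cases no gap ends at the marked point $z$. We then choose any gap and delete its interval $K$.

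Either way we delete only free edges. Their other endpoints have valence at least two, as components are infinite, so $Y$ loses exactly the gap. The only edge at a front with $n=1$ is the next edge of its ray. Hence (J1)--(J3) persist.

\emph{Step 4: The contradiction.} Suppose that there are at most two pendant vertices. Then every nonexceptional gap runs from one of the two fronts to the other. Consider two consecutive nonexceptional collapses, of a gap $\gamma=\alpha(K)$, say, and then of a gap $\gamma'$. The first collapse moves the fronts to the two end directions of the immersed path $\beta|_K$, which remains in $Y$. So this path both starts and ends along $\gamma'$.

If $\gamma'$ is shorter than $\gamma$, then $\beta|_K$ crosses $\gamma'$ twice in the same direction. In that case $Y$ contains an immersed circle meeting $\gamma'$. Such a circle covers entire edges of $\Gamma$, so collapsing $\gamma'$ breaks an edge of $\Gamma$ that had been intact. This can happen only finitely often. So the lengths of the gaps are eventually nondecreasing. But they are infinitely many disjoint arcs in a graph of finite volume.
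\end{proof}

\subsection{Realizing every dimension}

Fix $s\geq2$, $c\geq0$, and $r\geq3s+2c$. Put $n=s-1$ and $N=2r-s$, and fix $j$ with $1\leq j\leq n$. Let $X$ be the complete graph on $N-c$ vertices with $c$ pendant edges attached at distinct vertices. We construct an ageometric $\varphi$ with $\IW\cong X$ and $\dim\A=c+j+1$.

Let $\Gamma$ have vertices $w,v_1,\dots,v_n$, a \emph{tripod} of three edges $x_i,y_i,z_i$ from $w$ to each $v_i$, and $r-2n$ loops at $w$, called \emph{petals}. Its rank is $r$. There are enough petals to name some of them
\[
a,\ a',\ a'',\qquad m_1,\dots,m_n,\qquad t_1,b_1,\dots,t_c,b_c.
\]
A tight path is \emph{admissible} if, for each $l$, it takes no turn containing $\bar t_l$ other than $\{\bar t_l,b_l\}$. For a direction $e$ at $w$ other than $a,\bar a,\bar t_l,b_l$, let $\Gamma(e)$ be $\Gamma$ with $\{a,e\}$ declared to be the only illegal turn.

Call a homotopy equivalence between graphs with declared gates \emph{good} if:
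\begin{itemize}
\item it sends edges to legal admissible edge paths, and legal turns to legal turns;
\item it fixes $w$ and induces a bijection on the gates at $w$;
\item it fixes the directions $\bar t_l$ and $b_l$, and sends no other direction to $\bar t_l$.
\end{itemize}
Compositions of good maps are good. We use the following good maps, in which edges not mentioned are fixed.

\smallskip
\emph{Absorbing tripods.} Let $\Gamma'$ be $\Gamma$ with the $i$th tripod replaced by two petals $q_i,u_i$, for each $i\leq j$. Declare its illegal turns to be the $j+1$ disjoint turns $\{q_i,m_i\}$ and $\{u_j,\bar m_1\}$. Writing $u_0=a$, define $A\colon\Gamma(x_1)\to\Gamma'$ by
\[
x_i\mapsto u_{i-1},\qquad y_i\mapsto\bar q_i,\qquad z_i\mapsto\bar u_i\qquad(i\leq j).
\]
At $w$ it identifies only $x_1$ with $a$, and misses only the $q_i$ and $u_j$. The directions at $v_i$ go to $\bar u_{i-1},q_i,u_i$, which are in distinct gates.

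\smallskip
\emph{Creating tripods.} Define $B\colon\Gamma'\to\Gamma(m_j)$ by
\[
m_i\mapsto x_i\bar y_i,\quad q_i\mapsto x_i\bar z_i\quad(i\leq j),\qquad u_i\mapsto m_i\quad(i<j),\qquad u_j\mapsto y_1\bar z_1\cdots y_j\bar z_j\,m_j .
\]
It identifies exactly the declared illegal turns and, at $w$, misses only $m_j$. Both $A$ and $B$ are surjective on $\pi_1$, hence are homotopy equivalences.

\smallskip
\emph{Rotating.} Let $R\colon\Gamma(m_j)\to\Gamma(m_j)$ send the $i$th tripod to the $(i+1)$st, modulo $n$.

\smallskip
\emph{Mixing.} Put $e_0=m_j$. List one direction at $w$ from each edge other than $a$, avoiding the $\bar t_l$ and $b_l$, as $e_1=a',e_2,\dots,e_K=x_1$. Define $H\colon\Gamma(m_j)\to\Gamma(x_1)$ by applying, for $k=1,\dots,K$ in order,
\[
\mu_k\colon\Gamma(e_{k-1})\to\Gamma(e_k),\ \ a\mapsto W_k\,a,\qquad\text{and then}\qquad \nu_k\colon\Gamma(e_k)\to\Gamma(e_k),\ \ e_k\mapsto V_k\,e_k .
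\]
Here $W_k$ is an admissible loop at $w$ that starts with $e_{k-1}$, misses the edge $a$, and ends with neither $\bar e_k$ nor any $t_l$. Similarly $V_k$ is an admissible loop at $w$ that starts with $a$, misses the edge of $e_k$, and ends with neither $\bar a$ nor any $t_l$. These conditions make $\mu_k$ and $\nu_k$ good. We take $V_1=aaa''$. We require $W_K$ to contain every admissible three-edge path missing $a$, and $V_K$ every such path missing $x_1$. This is possible because such paths extend to admissible loops, which can be joined using $a'$ and $a''$.

\smallskip
The composition $g=H\circ R\circ B\circ A$ is a train track map on $\Gamma$ whose only illegal turn is $\{a,x_1\}$. Let $\varphi$ be the outer automorphism it represents. The factor $\nu_1\mu_1$ serves to prevent Nielsen paths, an idea taken from \cite{p15,cl15}.

\begin{lem}\label{l:example}
The outer automorphism $\varphi$ is ageometric fully irreducible, and $\IW\cong X$. Hence $s(\varphi)=s$ and $c(\varphi)=c$.
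\end{lem}

\begin{proof}
In the composition $H$, the image of each edge other than $x_1$ crosses $a$ before $\mu_K$ is applied. By the choice of $W_K$ and $V_K$, the transition matrices of $H$ and $g$ are positive, and the $g$-image of each edge contains $V_K$ or its reverse. From $W_K$ we see that each $\LW(v_i)$ is a triangle. From $V_K$, and the admissibility of all iterated edge images, we see that $\LW(w)$ is connected and $\GW(w)\cong X$.

Suppose that $g$ has a periodic Nielsen path. An indivisible one consists of two legal legs meeting at an illegal turn \cite[Lemma 3.4]{bh92}. Extend the legs to legal rays. After each factor of $g$, the images of the rays must still diverge at an illegal turn, since legal paths stay legal. So in $\Gamma(m_j)$, after cancellation, they have the form $a\alpha$ and $m_j\beta$.

In $\mu_1(m_j\beta)$ the oriented edge $a$ does not occur among the first $|W_1|+1$ edges, since each occurrence is preceded by the initial $m_j$ and a further copy of $W_1$. In $\mu_1(a\alpha)$ it first occurs directly after the initial $W_1$. The images must diverge at $\{a,a'\}$, so exactly $W_1$ cancels. This leaves $a\,\mu_1(\alpha)$ and a ray starting with $a'$. Note that $\mu_1(\alpha)$ does not start with $a$.

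Now apply $\nu_1$. The second ray starts with $aaa''$. If $\mu_1(\alpha)$ starts with $a'$, the first ray starts with $aaa$, and the two diverge at $\{a,a''\}$. If it starts with another edge $e$, they diverge at $\{e,a\}$. Both turns are legal in $\Gamma(a')$, a contradiction.

A train track map with a positive transition matrix, connected local Whitehead graphs, and no periodic Nielsen path represents an ageometric fully irreducible \cite[Proposition 4.1]{p15}. Each $v_i$ eventually maps to $w$, so $w$ is the only principal point, and $\IW\cong X$ by (W1).
\end{proof}

Let $S$ be obtained from $\tilde\Gamma$ by folding $\{a,x_1\}$ slightly, so that $\tilde\Gamma\leq S\leq\tilde\Gamma\varphi\leq S\varphi$. The vertices of $S/F_r$ are $w$, with $\LW(w)\cong X$, the rigid vertices $v_i$, and a cusp $z$.

For $0\leq\eta_l\leq\mathrm{length}(b_l)$, let $S^\eta\leq S$ be obtained by ungluing the initial segment of length $\eta_l$ of each $b_l$, as in Lemma \ref{l:resolve}, so as to detach $\bar t_l$ from $w$. In $S^\eta$ the vertex $w$ has at least $N-c$ gates.

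\begin{lem}\label{l:unfold}
Suppose that $U\leq S$ and that some turn of $U$ maps to the illegal turn of $S$. Then $U=S^\eta$ for some $\eta$.
\end{lem}

\begin{proof}
We first list the cut vertices of the local Whitehead graphs of $S^\eta$. They are the large direction at $z$, the large direction at the cusp inside $b_l$ when $0<\eta_l<\mathrm{length}(b_l)$, and the direction $b_l$ at $w$ when $\eta_l=0$. Each separates its graph into exactly two pieces. No other cut vertex appears when $\eta_l=\mathrm{length}(b_l)$. In that case $\bar b_l$ has two copies at $w$, and both are adjacent to $a'$ and $a''$, because leaves contain $t_lb_la'$, $t_lb_la''$, $a'b_la'$, and $a'b_la''$.

Factor $U\to S$ into folds, each short enough that its two segments form an embedded arc in the quotient graph and have no vertices in their interiors. By induction it suffices to consider a single fold $U\to S^\eta$. Say that it identifies $[p,p_1]$ with $[p,p_2]$, and let $y$ be the common image of $p_1$ and $p_2$. Every leaf through $y$ comes from a leaf through $p_1$ or $p_2$. So the direction at $y$ along the folded segment is a cut vertex of $\LW(y)$.

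If $y=z$, the two small directions at $z$ come from the different points $p_1$ and $p_2$, contrary to the hypothesis. So the folded segment starts at one of the other cut vertices in the list and runs along some $b_l$. Thus $U$ is obtained from $S^\eta$ by increasing $\eta_l$.
\end{proof}

\begin{lem}\label{l:exact}
For this $\varphi$ we have $I_{\max}=c+j+1$.
\end{lem}

\begin{proof}
The graph $\Gamma'$, with the metric pulled back from $\Gamma\varphi$, gives a weak train track of illegality $j+1$ with $\GW(w)\cong X$. So $I_{\max}\geq c+j+1$ by Lemma \ref{l:resolve}.

Let $T$ be any weak train track. We claim that either $T\leq S$, or $S^\eta\leq T$ for some $\eta$. By (W5) there is a $U$ with $U\leq T$ and $U\leq S$. Subdivide $T$ and $S$ at the images of the vertices of $U$, and then subdivide $U$ at all preimages of their vertices. Two edges forming a turn that is folded by both maps now have the same images in both trees, and we identify them. This lowers the number of edge orbits, so we reach a $U$ in which no turn is folded by both maps. If $U\to T$ is an isometry, then $T\leq S$. Otherwise it folds some turn. That turn is illegal and is not folded in $S$, so Lemma \ref{l:unfold} gives $U=S^\eta$. This proves the claim.

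Apply the claim to each $T\varphi^k$. Comparing volumes, the first alternative fails for $k\gg0$ and the second fails for $k\ll0$. Hence there is a $k$ such that the first fails for $T\varphi^k$ and holds for $T\varphi^{k-1}$. Replacing $T$ by $T\varphi^k$, we have
\[
S^\eta\leq T\leq S\varphi .
\]
The composite map acts on $w,v_1,\dots,v_n$ as $g$ does, and $g$ is injective on $\{w,v_{j+1},\dots,v_n\}$. So these vertices have distinct images in $T/F_r$. By \eqref{e:I},
\[
I(T)\leq 2r-2-(N-c-2)-(n-j)=c+j+1.\qedhere
\]
\end{proof}

\subsection{The main theorems}

\begin{thm}\label{t:dimension}
Let $\varphi\in Out(F_r)$ be fully irreducible, with $s=s(\varphi)$ and $c=c(\varphi)$.
\begin{enumerate}
\item If $s+c=2r-2$, then $\dim\A$ is $2r-3$ when $\Lambda$ is orientable and $2r-2$ when it is not.
\item If $s+c<2r-2$, then $c+\min\{s,2\}\leq\dim\A\leq c+s$.
\end{enumerate}
Conversely, fix integers $s\geq2$, $c\geq0$, and $r\geq 3s+2c$. Then every integer in $[c+2,c+s]$ equals $\dim\A$ for some ageometric fully irreducible $\varphi\in Out(F_r)$ with $s(\varphi)=s$ and $c(\varphi)=c$. These $\varphi$ can be chosen to have isomorphic ideal Whitehead graphs.
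\end{thm}

\begin{proof}
Items (1) and (2) follow from Proposition \ref{p:dim} and Lemmas \ref{l:upper} and \ref{l:lower}. The examples of Lemma \ref{l:example} have $s+c<2r-2$, so $\dim\A=c+j+1$ by Lemma \ref{l:exact} and Proposition \ref{p:dim}. Here $j$ ranges from $1$ to $s-1$, and $X$ does not depend on $j$.
\end{proof}

\begin{thm}\label{t:lone}
A fully irreducible $\varphi\in Out(F_r)$ has a lone axis if and only if one of the following holds:
\begin{enumerate}
\item $\varphi$ is ageometric, $i(\varphi)=\frac32-r$, and no component of $\IW$ has a cut vertex;
\item $\varphi$ is geometric and its puncture has one prong;
\item $r=2$.
\end{enumerate}
In all other cases $\dim\A\geq2$.
\end{thm}

\begin{proof}
There is a lone axis in case (1) by \cite[Theorem 4.7]{mp16}, and in cases (2) and (3) by Lemma \ref{l:geometric}.

Suppose that $r\geq3$ and $\dim\A\leq1$. Since $2r-3\geq3$, Theorem \ref{t:dimension} gives $c+\min\{s,2\}\leq1$. If $s\geq1$, then $(s,c)=(1,0)$, which is (1). If $s=0$, then $c\leq1$, so $\varphi$ is not parageometric by Proposition \ref{p:three}. This leaves (2).
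\end{proof}

\section{Final Remarks}

\noindent\textbf{Geometric lone axes}

\smallskip
By Masur and Smillie \cite{ms93}, every once-punctured orientable surface of genus at least two has a pseudo-Anosov map with a one-pronged puncture. These maps induce fully irreducible outer automorphisms \cite{bh92}. So case (2) of Theorem \ref{t:lone} occurs in every even rank $r\geq4$.

\bigskip
\noindent\textbf{A parageometric with a two-dimensional axis bundle}

\smallskip
Both bounds in Proposition \ref{p:three} are attained. Consider the positive automorphism
\[
g\colon\quad x\mapsto xyzzx,\qquad y\mapsto xyz,\qquad z\mapsto zxxy
\]
of $F_3$, as an affine train track map on the rose. On homology it has characteristic polynomial $\theta^3-4\theta^2-\theta+1$, with one root in each of $(-1,0)$, $(0,1)$, and $(4,5)$. A periodic proper free factor would give some power the eigenvalue $\pm1$, so $g$ represents a fully irreducible $\varphi$.

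The gate graph of the vertex is the $4$-cycle through $\{x,y\},\bar y,z,\bar z$, together with a pendant edge from $\{x,y\}$ to $\bar x$. It has a vertex of valence three. This cannot happen in the geometric case, where leaves turn only between adjacent separatrices.

Let $x'$ and $x''$ be the initial segments of $x$ of relative lengths $\frac1{\lambda+1}$ and $\frac\lambda{\lambda+1}$. Then $g(x')=x''$ and $g(x'')=xyzzx'$. For $\alpha=xyx''$, $\beta=yzzx'$, and $\omega=xyzzxxyzx$, one finds $g(\alpha)=\omega\beta$ and $g(\beta)=\omega\alpha$. So $\bar\alpha\beta$ is an indivisible periodic Nielsen path joining two points of valence two, and it contributes a path with three vertices to $\IW$. The two pieces found have total index $-\frac32-\frac12=1-r$, which leaves no room in (W1) for further pieces or gluings. Thus $\varphi$ is parageometric, $\IW$ has exactly three pendant vertices, and $\dim\A=c(\varphi)=2$.

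\end{document}
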